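# Hair of a Naked Singularity and Energy of the Thunderbolt

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the energy given to a free quantum scalar field when the boundary condition at a naked singularity changes. The formula is exact for any static spacetime and any two strictly positive self-adjoint extensions. If the energy is infinite for the vacuum, it is infinite for every initial state of finite energy, and no process confined to a shrinking neighbourhood of the singularity can keep it bounded. For a class of spherical singularities in four dimensions we find the sharp threshold for divergence. At the Reissner–Nordström and negative-mass Schwarzschild singularities, every spherically symmetric change sends infinite energy along the Cauchy horizon. At a global monopole some changes cost only finite energy. We also bound the least energy of a change of finite size $\epsilon$. For the Neumann-to-Dirichlet change it is asymptotic to $(2\pi\epsilon)^{-1}\log(1/\epsilon)$.

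## 1. Introduction

Classical general relativity has solutions with naked singularities, and one may hope that quantum effects enforce the censorship which the classical theory does not guarantee. In a static spacetime this question can be posed precisely. The dynamics of a test field is fixed by a self-adjoint extension of the spatial wave operator [1, 2]. When the extension is not unique, the singularity is called *wave-singular*, and the choice of extension is its *hair* [3].

Ishibashi and Hosoya [4] modelled the birth of such a singularity by a sudden change of hair. They switched a massless field on a flat interval from the Neumann to the Dirichlet condition, and found an infinite pulse of energy, a *thunderbolt*, on the Cauchy horizon. They proposed that this effect forbids wave-singular singularities. They left open how its strength depends on the hair and whether it persists in four dimensions. One may also ask whether it depends on the initial state, or on the idealization of a sudden change.

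In the present work we answer these questions on a fixed background.

1. For any static spacetime we obtain the created energy $E$ exactly, in Eqs. (12) and (13). If $E=\infty$, no state has finite energy both before and after the change.
2. For spherical singularities with an index $0\le\nu<1$, we show that $E$ is finite precisely when $\nu>1/4$ and neither extension is the Friedrichs extension.
3. For these singularities we show that the divergent energy travels along the Cauchy horizon, Eq. (22). There is one exceptional case, in which every single mode already has infinite energy.
4. We allow arbitrary physics in a region of size $\epsilon$. In any static spacetime the least final energy tends to $E$ as $\epsilon\to0$. For spherical singularities we obtain the rates (24)–(26).

The closest earlier results concern particular models in flat spacetime. Anderson and DeWitt [5] found an infinite flash in a change of topology. Harada, Kinoshita and Miyamoto [6] treated a suddenly appearing or disappearing wall. Miyamoto [7] treated the Dirichlet-to-Neumann change, found a further divergent term in the model of [4], and noted that its Robin case was unresolved. Brown and Louko [8] found a term $\lambda\log\lambda$ in the energy of a wall built with a prescribed profile in time $1/\lambda$. Point sources and shells in $(3+1)$ dimensions were studied in [9].

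We also draw on three ideas from elsewhere. For regular perturbations, formulas like (12) are familiar from Casimir energies and quadratic Hamiltonians [10, 11]. Here we need, and prove, a version with no regularity assumption. The exponent $4\nu-1$ below is the one suggested by the scaling theory of fast quenches [12], applied to a boundary operator of dimension $1-2\nu$. Finally, fixing a state outside a region and bounding its energy is an idea used by Page and by Wall [13].

## 2. Hair and energy in a static spacetime

We write the field equation as $\partial_t^2\phi=-A\phi$. Here $A$ is symmetric in the real Hilbert space $\mathcal H=L^2(\Sigma)$ of a static slice, and fixed conditions on any regular outer wall are included in $A$. A complex field counts as two real ones.

Let $A_1$ and $A_2$ be the self-adjoint extensions before and after $t=0$. To exclude instabilities and infrared divergences, we assume throughout that $A_i\ge\mu^2>0$. We put

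$$B_i=A_i^{1/2},\qquad Q_i=\mathcal D(B_i),\qquad R_i(\kappa)=(A_i+\kappa^2)^{-1}.$$

The Hilbert–Schmidt norm is denoted by $\|\cdot\|_2$, and may be infinite.

When the deficiency indices $(N,N)$ are finite, we describe the hair by the Birman–Krein–Vishik theorem [14]. Let the subscript F denote the Friedrichs extension. The strictly positive extensions correspond one to one to pairs $(\mathcal L,\Theta)$, where $\mathcal L$ is a subspace of the $N$-dimensional space $\ker A^*$ and $\Theta$ is a positive definite matrix on $\mathcal L$. The correspondence is

$$Q=Q_{\rm F}\dotplus\mathcal L,\qquad \|B(u+a)\|^2=\|B_{\rm F}u\|^2+(a,\Theta a).\tag{1}$$

The geometry enters through the Weyl function, the matrix on $\mathcal L$ defined by

$$(a,M(\kappa)a)=\min_{u\in Q_{\rm F}}\left\{\|B_{\rm F}u\|^2+\kappa^2\|a-u\|^2\right\}=\kappa^2(a,A_{\rm F}R_{\rm F}(\kappa)a).\tag{2}$$

The Cauchy data at $t=0$ obey $[\phi(f),\pi(g)]=i(f,g)$. The energy of a state depends only on the quadratic forms $X[f]=\langle\phi(f)^2\rangle$ and $P[g]=\langle\pi(g)^2\rangle$. These may take the value $+\infty$, and they satisfy the uncertainty relation

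$$X[f]+P[g]\ge(f,g).\tag{3}$$

The vacuum of $A_i$ has $X_i=\frac12B_i^{-1}$ and $P_i=\frac12B_i$. The expectation value of the normal-ordered Hamiltonian of $A_i$ is

$$\mathcal E_i=\frac12\sup\sum_j\mathcal N_i[e_j],\qquad \mathcal N_i[g]=P[g]+X[B_ig]-(g,B_ig)\ge0,\tag{4}$$

where the supremum is over finite orthonormal families in $Q_i$. We write $E$ for the value of $\mathcal E_2$ in the vacuum of $A_1$. This is the total energy of the created particles.

Suppose that $\mathcal E_i<\infty$, and put $g=B_i^{-1}f$ with $f\neq0$. Rescaling $f$ in (3) gives $P[g]\ge X_i[f]^2/X[f]$. Since $\mathcal N_i[g]\le2\mathcal E_i\|g\|^2$, we find

$$\mathcal E_i\ge\frac{(X[f]-X_i[f])^2}{2X[f]\,(f,A_i^{-1}f)}.\tag{5}$$

As $(f,A_i^{-1}f)\le2X_i[f]/\mu$, it follows that

$$K_i^{-1}X_i\le X\le K_iX_i,\qquad K_i=2+4\mathcal E_i/\mu.\tag{6}$$

In particular, $X$ is a bounded injective operator.

## 3. Quantum effects of a change of hair

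### 3.1 Energy of the created particles

First suppose that some state has both $\mathcal E_1$ and $\mathcal E_2$ finite. Maximizing over $f$ in (3) gives $P\ge\frac14X^{-1}$. The operator

$$S_i=X^{1/2}B_i-\tfrac12X^{-1/2}$$

is therefore defined on $Q_i$ and obeys $\|S_ig\|^2\le\mathcal N_i[g]$. It extends to $\mathcal H$ with $\|S_i\|_2^2\le2\mathcal E_i$. For $v\in\mathcal D(X^{-1})$ and $g\in Q_i$ we have

$$(v,B_ig)=(X^{-1/2}v,S_ig)+\tfrac12(X^{-1}v,g).$$

Hence $v\in Q_i$, and

$$B_iv=\tfrac12X^{-1}v+S_i^*X^{-1/2}v.$$

The last term is symmetric and has relative bound zero with respect to $X^{-1}$. By the Kato–Rellich theorem the right side is self-adjoint on $\mathcal D(X^{-1})$, so it equals $B_i$. Thus

$$Q_1=Q_2,\qquad \Delta:=B_2-B_1=(S_2-S_1)^*X^{-1/2}.\tag{7}$$

Whenever $Q_1=Q_2$, inserting $X_1$ and $P_1$ in (4) gives

$$E=\tfrac14\|B_1^{-1/2}\Delta\|_2^2.\tag{8}$$

By (6), $\|X^{-1/2}B_1^{-1/2}\|^2\le2K_1$. Combining this with (7) and (8), we obtain

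$$E\le4\left(1+2\mathcal E_1/\mu\right)(\mathcal E_1+\mathcal E_2).\tag{9}$$

So *if $E=\infty$, every state of finite initial energy has infinite final energy*. Applying (7) to the vacuum also shows that $E=\infty$ whenever $Q_1\ne Q_2$.

Now let $Q_1=Q_2$, write $R=R_1(\kappa)$, and define

$$V(f,g)=(B_2f,B_2g)-(B_1f,B_1g),\qquad Z(\kappa)=R^{1/2}VR^{1/2}.$$

By the closed graph theorem, $\|B_1f\|$ and $\|B_2f\|$ are equivalent norms. Hence $1+Z$ and its inverse are bounded uniformly in $\kappa$, and $R_2=R^{1/2}(1+Z)^{-1}R^{1/2}$.

Let $p$ be the spectral projection of $B_1$ on $[\mu,\Lambda]$. The form identity $B_i=\frac2\pi\int_0^\infty(1-\kappa^2R_i)\,d\kappa$ gives $p\Delta p=L-Y$, where

$$L=\frac2\pi\int_0^\infty\kappa^2\,pRVRp\,d\kappa,\qquad Y=\frac2\pi\int_0^\infty\kappa^2\,pR^{1/2}\frac{Z^2}{1+Z}R^{1/2}p\,d\kappa\ge0.$$

Both integrals converge in norm. The identity

$$\frac2\pi\int_0^\infty\frac{\kappa^2\,d\kappa}{(k^2+\kappa^2)(q^2+\kappa^2)}=\frac1{k+q}$$

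shows that $B_1L+LB_1=pVp$. On the other hand,

$$pVp=(\Delta p)^*\Delta p+B_1p\Delta p+p\Delta pB_1.$$

Therefore $B_1Y+YB_1=(\Delta p)^*\Delta p$, and so

$$Y=\int_0^\infty e^{-sB_1}(\Delta p)^*\Delta p\,e^{-sB_1}ds,\qquad \operatorname{Tr}Y=\tfrac12\|\Delta B_1^{-1/2}p\|_2^2.$$

Letting $\Lambda\to\infty$, monotone convergence gives

$$E=\frac1\pi\int_0^\infty\kappa^2\operatorname{Tr}\left[R^{1/2}\frac{Z^2}{1+Z}R^{1/2}\right]d\kappa.\tag{10}$$

Put $J(\kappa)=\operatorname{Tr}[Z-\log(1+Z)]$, which is comparable to $\|Z\|_2^2$. We have $Z(\kappa)=T_\kappa Z(0)T_\kappa$, where the contraction $T_\kappa=B_1R^{1/2}$ has a bounded inverse and tends strongly to zero as $\kappa\to\infty$. If $Z(0)$ is Hilbert–Schmidt, then $J(\infty)=0$, and $Z'=-\kappa(RZ+ZR)$ gives

$$J'(\kappa)=-2\kappa\operatorname{Tr}\left[R\,\frac{Z^2}{1+Z}\right].\tag{11}$$

Then (10) and Tonelli's theorem give $E=\frac1{2\pi}\int_0^\infty J\,d\kappa$.

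If $Z(0)$ is not Hilbert–Schmidt, then $J\equiv\infty$. In this case $E=\infty$ too. Otherwise $\Delta B_1^{-1}$ would be Hilbert–Schmidt by (8), and so would $Z(0)=(1+\Delta B_1^{-1})^*(1+\Delta B_1^{-1})-1$.

We have thus proved, for arbitrary deficiency indices,

$$\boxed{\;E=\begin{cases}\displaystyle\frac1{2\pi}\int_0^\infty\operatorname{Tr}\left[Z-\log(1+Z)\right]d\kappa,&Q_1=Q_2,\\[2mm]\infty,&Q_1\ne Q_2.\end{cases}\;}\tag{12}$$

For finite $N$, the condition $Q_1=Q_2$ means $\mathcal L_1=\mathcal L_2$. Define $\Gamma(u+a)=a$ in the decomposition (1), so that $V=\Gamma^*(\Theta_2-\Theta_1)\Gamma$. By (1) and (2), the minimum of $\|R^{-1/2}v\|^2$ subject to $\Gamma v=a$ is $(a,(\Theta_1+M)a)$. This says that $\Gamma R\Gamma^*=(\Theta_1+M)^{-1}$. Hence (12) becomes

$$E=\frac1{2\pi}\int_0^\infty\left\{\operatorname{Tr}\left[(\Theta_1+M)^{-1}(\Theta_2-\Theta_1)\right]-\log\frac{\det(\Theta_2+M)}{\det(\Theta_1+M)}\right\}d\kappa.\tag{13}$$

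This is the relation between hair and strength asked for in [4].

As an example, take the model in the appendix of [4], where $b\phi'=\phi$ changes to $a\phi'=\phi$ at both ends of $[0,\pi]$. We add a mass $m>\max(1/|a|,1/|b|)$ to stabilize the modes $e^{x/a}$ and $e^{x/b}$. Use $(\phi(0),\phi(\pi))$ as coordinates on $\mathcal L$, and put $s=\sqrt{\kappa^2+m^2}$. The form $\Theta_1+M$ then has diagonal entries $s\coth\pi s\pm1/b$ and off-diagonal entries $-s/\sinh\pi s$. Its determinant is $s^2-b^{-2}$, and (13) gives the finite value

$$E=\frac{m^2-(ab)^{-1}-\omega_a\omega_b}{2\omega_b},\qquad\omega_a=\sqrt{m^2-a^{-2}},\quad\omega_b=\sqrt{m^2-b^{-2}}.$$

### 3.2 Spherically symmetric singularities

Consider the metric $ds^2=F(x)(-dt^2+dx^2)+r(x)^2d\Omega^2$, with the singularity at $x=0$ and a Dirichlet wall at $x=\ell$. For a partial wave $\Phi=\phi\,Y_{lm}/r$ of a massless field,

$$A=-\frac{d^2}{dx^2}+U\quad\text{in }L^2(0,\ell),\qquad U=\frac{r''}r+\frac{l(l+1)F}{r^2}.$$

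We allow any $U$, smooth on $(0,\ell]$, such that $h''=Uh$ has a solution $h>0$ on $(0,\ell]$ and

$$|U|\le Cx^{-2},\qquad h\asymp x^{1/2+\nu},\qquad0\le\nu<1.\tag{14}$$

Here $\asymp$ denotes two-sided bounds up to constants, and $c,C$ denote positive constants which may depend on the model. Define

$$\rho(x)=\int_x^\ell\frac{dy}{h(y)^2},\qquad\psi=h\rho.$$

Near zero, $\rho\asymp x^{-2\nu}$ for $\nu>0$, and $\rho\asymp\log(1/x)$ for $\nu=0$.

The function $\psi$ spans $\ker A^*$, so the hair is one number $\theta=(\psi,\Theta\psi)\in(0,\infty]$. The value $\theta=\infty$ stands for the Friedrichs extension, whose boundary condition is that of the solution $h$ with $\int_0h^{-2}=\infty$ [15]. Equations (1) and (2) give Krein's formula

$$R_\theta=R_{\rm F}+\frac{|\psi_\kappa\rangle\langle\psi_\kappa|}{\theta+M(\kappa)},\qquad\psi_\kappa=A_{\rm F}R_{\rm F}\psi,\quad M(\kappa)=\kappa^2(\psi,\psi_\kappa).\tag{15}$$

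In particular $A_\theta^{-1}$ has the square-integrable kernel $h_\theta(x_<)\psi(x_>)$, with $h_\theta=h+\psi/\theta$, and the spectrum is discrete.

We shall also use a standard factorization. Put

$$D_\theta u=h_\theta(u/h_\theta)',\qquad(D_\theta^{-1}v)(x)=-h_\theta(x)\int_x^\ell\frac v{h_\theta}\,dy.\tag{16}$$

Comparing kernels gives $A_\theta^{-1}=D_\theta^{-1}(D_\theta^{-1})^*$. Since $D_\theta^{-1}$ is injective, $Q_\theta$ is its range and $D_\theta B_\theta^{-1}$ is unitary.

In Appendix A we show that

$$M(\kappa)\asymp\rho(1/\kappa)\qquad(\kappa\to\infty).\tag{17}$$

For finite $\theta_1\ne\theta_2$, the integrand of (13) is therefore comparable to $\kappa^{-4\nu}$, or to $(\log\kappa)^{-2}$ if $\nu=0$. We conclude that, for any $\theta_1\ne\theta_2$,

$$\boxed{\;E<\infty\iff\theta_1,\theta_2<\infty\ \text{ and }\ \nu>\tfrac14.\;}\tag{18}$$

The index is read off from the static solutions.

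| Singularity | $r(x)$ near $0$ | $h$ | $\nu$ |
|---|---|---|---|
| Negative-mass Schwarzschild | $\asymp x^{1/2}$ | $\asymp r$ | $0$ for all $l$ |
| Overcharged Reissner–Nordström | $\asymp x^{1/3}$ | $\asymp r^2$ | $1/6$ for all $l$ |
| Global monopole ($F=1$) | $\alpha x$ | $x^{1/2+\nu}$ | $\sqrt{1/4+l(l+1)/\alpha^2}$ |

In the first two cases $dx=dr/F$, and the static equation is $\partial_r(r^2F\partial_r\Phi)=l(l+1)\Phi$. We take $h=r\Phi$, with $\Phi$ regular at $r=0$ in the first case and vanishing there in the second.

The energies of the partial waves are non-negative and add up. Hence every spherically symmetric change of hair at either of these two singularities creates infinite energy. For the monopole $s$-wave, $\nu=1/2$, and a change between finite values of $\theta$ creates only finite energy.

### 3.3 Thunderbolts

Let $E=\infty$ in the setting (14). We now find where the energy goes. Let $u_n$ and $v_j$ be the normalized eigenfunctions of $A_2$ and $A_1$, with frequencies $k_n$ and $q_j$. Put $\gamma_n=k_n^2(\psi,u_n)$ and $\gamma_j'=q_j^2(\psi,v_j)$. Matrix elements of (15) at $\kappa=0$ give the Bogoliubov coefficients

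$$\beta_{nj}=\frac{(k_n-q_j)(u_n,v_j)}{2\sqrt{k_nq_j}}=\left(\frac1{\theta_1}-\frac1{\theta_2}\right)\frac{\gamma_n\gamma_j'}{2\sqrt{k_nq_j}\,(k_n+q_j)}.\tag{19}$$

In the initial vacuum, the final annihilation operators have $N_{nn'}:=\langle a_n^\dagger a_{n'}\rangle=\sum_j\beta_{nj}\beta_{n'j}$, and $E=\sum_nk_nN_{nn}$.

By (19), $N_{nn}$ is finite exactly when $\sum_jq_j(\psi,v_j)^2$ is finite. This holds for $\theta_1<\infty$, since then $\psi\in Q_1$. For $\theta_1=\infty$ the sum is $\frac2\pi\int_0^\infty M\kappa^{-2}d\kappa$, which converges exactly for $\nu<1/2$. Thus for $\theta_1=\infty$ and $\nu\ge1/2$ every mode has infinite energy, as Miyamoto found in the flat case [7]. We exclude this case for the rest of this subsection.

Let $\phi_\Lambda$ be the final field restricted to its first $\Lambda$ modes, and define

$$T^\Lambda_{\pm\pm}=\langle:\!(\partial_\pm\phi_\Lambda)^2\!:\rangle,\qquad\partial_\pm=\tfrac12(\partial_t\pm\partial_x),\qquad E_\Lambda=\sum_{n\le\Lambda}k_nN_{nn}.$$

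At fixed $x\in(0,\ell)$ we have $\partial_-\phi_\Lambda=\sum_{n\le\Lambda}(c_na_ne^{-ik_nt}+{\rm h.c.})$, where $c_n=-(u_n'+ik_nu_n)/\sqrt{8k_n}$. Choose signs so that $\gamma_n>0$. Appendix B shows that, as $n\to\infty$,

$$k_{n+1}-k_n\to\frac\pi\ell,\qquad\frac{\gamma_{n+1}}{\gamma_n}\to1,\qquad\frac{c_{n+1}}{c_n}\to e^{i\pi x/\ell},\qquad\frac{|c_n|^2}{k_n}\to\frac1{4\ell}.\tag{20}$$

By (19) and (20), $\beta_{n+d,j}=\beta_{nj}(1+o(1))$ uniformly in $j$, for each fixed $d$. Hence $N_{n,n+d}/N_{nn}\to1$. Also the ratio of consecutive terms of the divergent series $\sum k_nN_{nn}$ tends to one, so any fixed number of first or last terms of $E_\Lambda$ is $o(E_\Lambda)$.

Now smear $T^\Lambda_{--}$ with $f\in C_0^\infty(\mathbb R)$ in $t$. The terms with $\langle a_n^\dagger a_{n+d}\rangle$ give

$$\frac2{E_\Lambda}\sum_n\bar c_nc_{n+d}N_{n,n+d}\int f\,e^{-i(k_{n+d}-k_n)t}dt\;\longrightarrow\;\frac1{2\ell}\int f\,e^{i\pi d(x-t)/\ell}dt.\tag{21}$$

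The left side is bounded by $C(1+|d|)^{-2}$, because $|N_{nn'}|^2\le N_{nn}N_{n'n'}$ and $|k_{n+d}-k_n|\ge c|d|$. We may therefore sum over $d$.

For the remaining terms we use $|\langle a_na_{n'}\rangle|\le1+N_{nn}+N_{n'n'}$. They contribute at most

$$C\sum_{n,n'\le\Lambda}\frac{\sqrt{k_nk_{n'}}\,(1+N_{nn}+N_{n'n'})}{(k_n+k_{n'})^4}\le C\Big(1+\sum_{n\le\Lambda}\frac{N_{nn}}{k_n^2}\Big)=o(E_\Lambda).$$

For $\partial_+$ we replace $c_n$ by $-\bar c_n$. Poisson summation then yields, as distributions in $t$,

$$\boxed{\;\lim_{\Lambda\to\infty}\frac{T^\Lambda_{\pm\pm}(t,x)}{E_\Lambda}=\sum_{j\in\mathbb Z}\delta(t\pm x-2\ell j).\;}\tag{22}$$

For $0<t<\ell$ only the term $\delta(t-x)$ in $T_{--}$ is present. The divergent energy thus travels along the Cauchy horizon $t=x$, and the fraction scattered away from it by the curvature tends to zero. The other terms describe later reflections of the same pulse.

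### 3.4 Processes of finite size

Suppose that an unspecified process replaces the sudden change within the region $x+|t|<\epsilon$. It may involve time-dependent boundary conditions, other fields or Planck-scale physics. The wave equation still holds outside this region. Hence the final field, continued back to $t=0$ with $A_2$, has the original Cauchy data on $O_\epsilon=\{x>\epsilon\}$.

In a general static spacetime, let $O_\epsilon$ be any open sets increasing to $\Sigma$ as $\epsilon\to0$. For an initial state $\omega$ with $\mathcal E_1(\omega)<\infty$, define

$$E_\omega(\epsilon)=\inf\{\mathcal E_2(\omega'):\ \omega'\text{ agrees with }\omega\text{ on the Cauchy data in }O_\epsilon\}.$$

We write $E(\epsilon)$ when $\omega$ is the vacuum. These quantities are non-decreasing as $\epsilon$ decreases, and $E(\epsilon)\le E$.

Suppose that $E_\omega(\epsilon)$ has a finite limit $E_*$. Choose $\epsilon_n\to0$ and admissible states with moments $X^{(n)},P^{(n)}$ and with $\mathcal E_2\to E_*$. By (6), the $X^{(n)}$ are uniformly bounded. On each $L^2(O_\epsilon)$ they eventually agree with the bounded form $X$ of $\omega$. Hence $X^{(n)}[f]\to X[f]$ for every $f\in\mathcal H$, and (3) gives

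$$\liminf_nP^{(n)}[g]\ge\sup_f\{(f,g)-X[f]\}=\tfrac14\|X^{-1/2}g\|^2.$$

The Gaussian state with moments $(X,\frac14X^{-1})$ therefore has $\mathcal E_2\le E_*$, and it also has $\mathcal E_1\le\mathcal E_1(\omega)$. By (9), $E$ is finite. If $\omega$ is the vacuum, this Gaussian state is $\omega$ itself, so $E\le E_*$. Thus, in every static spacetime,

$$\boxed{\;\lim_{\epsilon\to0}E(\epsilon)=E,\qquad E=\infty\ \Longrightarrow\ \lim_{\epsilon\to0}E_\omega(\epsilon)=\infty.\;}\tag{23}$$

To find rates, we return to (14) and take $\epsilon$ small. From (15) and $X_i=\frac1\pi\int_0^\infty R_i\,d\kappa$,

$$X_1[f]-X_2[f]=\frac1\pi\int_0^\infty w(\kappa)(f,\psi_\kappa)^2d\kappa,\qquad w=\frac1{\theta_1+M}-\frac1{\theta_2+M}.$$

The function $w$ has a fixed sign, and $|w|$ decreases.

Take $f=Ag$, where $g=\epsilon^{-1/2}g_0(x/\epsilon)$ and $g_0\ge0$ is a smooth bump supported in $(1,2)$. Then

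$$(f,A_i^{-1}f)\le C\epsilon^{-2},\qquad X_1[f]\le\tfrac12\|f\|(f,A_1^{-1}f)^{1/2}\le C\epsilon^{-3},$$

and $(f,\psi_\kappa)=-\kappa^2(g,\psi_\kappa)$.

Fix a sufficiently small $\delta_0>0$, and let $\delta_0/2\le\kappa\epsilon\le\delta_0$. On $(\epsilon,2\epsilon)$, the bounds (A1) and (A2) of Appendix A give

$$\psi_\kappa\ge h\left[\rho(2\epsilon)-\rho(\epsilon/\delta_0)-C(\delta_0/\epsilon)^{2\nu}\right]\ge c\,\epsilon^{1/2-\nu}.$$

Hence $|X_1[f]-X_2[f]|\ge c\,|w(1/\epsilon)|\epsilon^{-3-2\nu}$. Every admissible state has $X[f]=X_1[f]$, so (5) gives $E(\epsilon)\ge c\,w(1/\epsilon)^2\epsilon^{-1-4\nu}$. By (17), for $\theta_1\neq\theta_2$ this reads

$$E(\epsilon)\ge c\times\begin{cases}\epsilon^{-1},&\nu>0,\ \text{one }\theta_i\text{ infinite},\\ \epsilon^{4\nu-1},&\nu>0,\ \text{both finite},\\ \epsilon^{-1}|\log\epsilon|^{-2},&\nu=0,\ \text{one }\theta_i\text{ infinite},\\ \epsilon^{-1}|\log\epsilon|^{-4},&\nu=0,\ \text{both finite}.\end{cases}\tag{24}$$

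A second choice of $f$ is useful when $\theta_2=\infty$ and $\nu>0$. Put

$$I(\epsilon)=\frac{\rho(\epsilon)}{2\pi}\int_0^{1/\epsilon}\frac{d\kappa}{\theta_1+M(\kappa)}.$$

By (17), $I(\epsilon)$ has order $\epsilon^{-1}$ for $\nu<1/2$, order $\epsilon^{-1}\log(1/\epsilon)$ for $\nu=1/2$, and order $\epsilon^{-2\nu}$ for $\nu>1/2$.

Fix a small $\eta>0$. Let $f$ be the multiple of the indicator of $(\epsilon,(1+\eta)\epsilon)$ with $(f,\psi)=1$, and put $G=(f,A_{\rm F}^{-1}f)$. The kernel of $A_{\rm F}^{-1}$ is $\psi(x)\psi(y)/\rho(x_<)$, so

$$(1-C\eta)\rho(\epsilon)\le\frac1G\le\rho(\epsilon),\qquad\frac{X_2[f]}G\le\frac{\|f\|}{2\sqrt G}\le\frac{C_\eta}\epsilon.$$

By (A2) and (17), $(f,\psi_\kappa)\ge1-M/\rho(2\epsilon)\ge1-\eta$ for $\kappa\le\delta_0/\epsilon$, with $\delta_0$ now depending on $\eta$. The range $\delta_0<\kappa\epsilon<1$ contributes at most $C_\eta/\epsilon$ to $I(\epsilon)$. Thus (5) gives

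$$E(\epsilon)\ge\frac{X_1[f]-2X_2[f]}{2G}\ge(1-C\eta)I(\epsilon)-\frac{C_\eta}\epsilon.$$

In Appendix C we construct admissible states for $\nu>0$. They have $\mathcal E_2\le(1+C\eta)I(\epsilon)+C_\eta/\epsilon$ when $\theta_2=\infty$, and $\mathcal E_2\le C/\epsilon$ when $\theta_1=\infty$. Consequently, for $\theta_1\ne\theta_2$ and $\nu>0$,

$$E(\epsilon)\asymp\frac1\epsilon\qquad\text{if }\theta_1=\infty,\ \text{ or if }\theta_2=\infty\text{ and }\nu<\tfrac12.\tag{25}$$

Letting first $\epsilon\to0$ and then $\eta\to0$, we also obtain

$$\boxed{\;\lim_{\epsilon\to0}\frac{E(\epsilon)}{I(\epsilon)}=1\qquad\text{if }\theta_2=\infty\text{ and }\nu\ge\tfrac12.\;}\tag{26}$$

For $U=0$ we have $h=x$. The Neumann condition is $\theta_1=1/\ell$, and $\theta_1+M=\kappa\coth\kappa\ell$. With $\ell=\pi/2$, this is the sector of the model of [4] that is odd about the midpoint. Its Neumann-to-Dirichlet change has

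$$E(\epsilon)\sim\frac1{2\pi\epsilon}\log\frac\ell\epsilon.\tag{27}$$

This is a regularization-independent counterpart of the squared delta function with logarithmically divergent coefficient found in [4].

There is a check on the constant. In [8] the coefficient of $\lambda\log\lambda$ is $\pi^{-1}\int_0^1y'(s)^2ds$, where the profile $y$ falls from $1$ to $0$. Its infimum is $1/\pi$, which agrees with (27) for the duration $1/\lambda=2\epsilon$.

## 4. Summary and Discussion

We have expressed the energy created by a change of hair in terms of the two extensions, in any static spacetime. If it diverges, neither another initial state of finite energy nor a modification near the singularity removes the divergence in the limit of small size. Reissner–Nordström and negative-mass Schwarzschild singularities give four-dimensional thunderbolts for every spherically symmetric change between strictly positive extensions.

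The result also limits this mechanism of censorship. For $\nu>1/4$, a wave-singular singularity can change between any two finite values of $\theta$ at finite cost. Non-uniqueness of the dynamics alone therefore does not force an infinite pulse, although finite energy need not mean a bounded stress tensor.

Several questions remain. We have not treated backreaction, so we have not shown that the Cauchy horizon is destroyed. The localization (22) is proved only under (14), and outside the exceptional case of Section 3.3. The last three lines of (24) are only lower bounds. Our upper bounds show that the causal constraint alone implies nothing stronger than (25) and (26), but we have not constructed a local Hamiltonian that produces the corresponding states.

## Appendix

### A. Solutions at imaginary frequency

Put $a=1/\kappa$ with $\kappa$ large. By (16), the function $u=h\min(\rho,\rho(a))$ lies in $Q_{\rm F}$ and has $\|B_{\rm F}u\|^2=\rho(a)$. Also $\kappa^2\|\psi-u\|^2\le C\kappa^{2\nu}$ by (14). Thus (2) gives

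$$M(\kappa)\le\rho(1/\kappa)+C\kappa^{2\nu}.\tag{A1}$$

By (16) and the Schwarz inequality, the minimizer $u$ in (2) obeys $(u/h)^2\le M\rho$. If $M\le\rho(a)/4$, then $|u|\le\psi/2$ on $(0,a)$, and so

$$M\ge\tfrac14\kappa^2\rho(a)^2\int_0^ah^2dx\ge c\rho(a).$$

In either case $M\ge c\rho(a)$. This proves (17).

The function $\psi_\kappa$ solves $\psi_\kappa''=(U+\kappa^2)\psi_\kappa$ and vanishes at $\ell$. It has no zero in $(0,\ell)$ because $A_{\rm F}>0$, and it is positive because $(\psi,\psi_\kappa)>0$. We have $\psi_\kappa=\psi-\kappa^2A_{\rm F}^{-1}\psi_\kappa$, and the kernel of $A_{\rm F}^{-1}$ lies between $0$ and $h(x)\psi(y)$. Hence

$$\psi-Mh\le\psi_\kappa\le\psi.\tag{A2}$$

The same equation gives

$$j(x):=-h^2(\psi_\kappa/h)'=1-\kappa^2\int_0^xh\psi_\kappa\,dy.$$

So $j$ decreases from $1$ to $j(\ell)>0$.

Now let $\nu>0$. Choose $x_1=C/\kappa$ so that $U+\kappa^2\ge\kappa^2/4$ for $x\ge x_1$. There the maximum principle gives $\psi_\kappa(x)\le\psi(x_1)e^{-\kappa(x-x_1)/2}$, while (A2) applies for $x\le x_1$. Also $(\psi_\kappa/h)(x/2)\ge j(x)\int_{x/2}^xh^{-2}dy$. Together these give

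$$\psi_\kappa\le Cx^{1/2-\nu}e^{-\kappa x/3},\qquad0<j\le\min(1,Ce^{-\kappa x/6}).\tag{A3}$$

### B. Mode functions at high frequency

Let $\mathcal G$ be the Volterra operator with kernel

$$\mathcal G(x,y)=h(x)h(y)\int_y^xh^{-2}\le Cx^{1/2+\nu}y^{1/2-\nu}\left(1+\log\frac xy\right),\qquad y<x.$$

Put $\varphi_k=(1+k^2\mathcal G)^{-1}h_{\theta_2}$. The kernel of $A_2^{-1}$ shows that $u_n=\gamma_n\varphi_{k_n}$, so $\gamma_n=1/\|\varphi_{k_n}\|$. The amplitude

$$\zeta_k(x)=e^{-ikx}(\varphi_k'+ik\varphi_k)$$

obeys $|\zeta_k'|=|U\varphi_k|\le C|\zeta_k|/(kx^2)$. Fix a large $K$ and put $b=K/k$. Then

$$\zeta_k(x)/\zeta_k(b)=1+O(1/K)\qquad(b\le x\le\ell).\tag{B1}$$

Write $\|\cdot\|_b$ for the norm of $L^2(0,b)$. On this space $\|\mathcal G\|_2\le Cb^2$, so Gronwall's inequality bounds $(1+k^2\mathcal G)^{-1}$ and its adjoint by a constant $C_K$.

On $(0,b)$, the function $(1+k^2\mathcal G^*)\varphi_k$ is the static solution with the same Cauchy data at $b$ as $\varphi_k$. It equals

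$$\varphi_k(b)\frac h{h(b)}+\left(\frac{h'(b)}{h(b)}\varphi_k(b)-\varphi_k'(b)\right)\mathcal G(b,\cdot).$$

The bounds (14) on $h$ and $h''=Uh$ imply $|h'/h|\le C/x$. It follows that

$$\|\varphi_k\|_b\le C_Kk^{-3/2}|\zeta_k(b)|.\tag{B2}$$

Let $\tilde k-k$ stay bounded as $k\to\infty$, and put

$$y=\varphi_{\tilde k}-\varphi_k=(k^2-\tilde k^2)(1+\tilde k^2\mathcal G)^{-1}\mathcal G\varphi_k.$$

Then $\|y\|_b\le C_Kk^{-1}\|\varphi_k\|_b$. The differential equation bounds the norm of $y''$ in $L^2(b/2,b)$ by $C_Kk\|\varphi_k\|_b$. The Sobolev inequality on this interval and (B2) give

$$k|y(b)|+|y'(b)|\le C_Kk^{-1}|\zeta_k(b)|.$$

Hence $\zeta_{\tilde k}(b)/\zeta_k(b)\to1$. We now use (B1), (B2) and $k\varphi_k=\operatorname{Im}(e^{ikx}\zeta_k)$, letting first $k\to\infty$ and then $K\to\infty$. For fixed $x>0$ this yields

$$\frac{\zeta_{\tilde k}(\ell)}{\zeta_k(\ell)}\to1,\qquad\frac{\zeta_k(x)}{\zeta_k(\ell)}\to1,\qquad\|\varphi_k\|^2\sim\frac{\ell\,|\zeta_k(\ell)|^2}{2k^2}.\tag{B3}$$

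The first limit is uniform for bounded $\tilde k-k$.

The eigenfrequencies are the points where the continuous phase $k\ell+\arg\zeta_k(\ell)$ lies in $\pi\mathbb Z$. It crosses these values only upwards, since $\varphi_k'(\ell)\,\partial_k\varphi_k(\ell)=2k\|\varphi_k\|^2$ there. So it advances by $\pi$ between consecutive eigenfrequencies, and (B3) gives $k_{n+1}-k_n\to\pi/\ell$. The other limits in (20) follow from (B3) and $c_n=-\gamma_ne^{ik_nx}\zeta_{k_n}(x)/\sqrt{8k_n}$.

### C. A state of nearly minimal energy

Let $\nu>0$ and $0<\eta\le1/2$. Write $D=D_{\theta_2}$, $B=B_2$ and $W=DB^{-1}$. Take $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$, where $\vartheta$ is a fixed smooth function of $x/\epsilon$, equal to $\pi/2$ for $x\le(1-\eta)\epsilon$ and to $0$ for $x\ge\epsilon$. Define the bounded operators

$$\tilde\chi_i=\chi_i-D^{-1}\chi_i',$$

which equal $D^{-1}\chi_iD$ on $Q_2$.

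Let $(\phi_i,\pi_i)$, $i=1,2$, be independent fields in the vacua of $A_i$, and put

$$\phi=\tilde\chi_1\phi_1+\tilde\chi_2\phi_2,\qquad\pi=\chi_1\pi_1+\chi_2\pi_2.$$

Since $\sum\chi_i\chi_i'=0$, we have $\sum\tilde\chi_i\chi_i=1$, so $(\phi,\pi)$ is canonical. By (16) it equals $(\phi_1,\pi_1)$ for $x>\epsilon$. It therefore defines an admissible state.

Let $\mathcal N^0$ be the form $\mathcal N_2$ obtained when both fields are instead in the vacuum of $A_2$. Using $\tilde\chi_i^*B=BW^*\chi_iW$ on $Q_2$, we find

$$\mathcal N^0[g]=\frac12\sum_i\|B^{1/2}(\chi_i-W^*\chi_iW)g\|^2.$$

Krein's formula (15) then gives, for the actual state,

$$\mathcal N_2[g]=\mathcal N^0[g]+\frac1\pi\int_0^\infty w\left\{(\chi_1D\psi_\kappa,Wg)^2-\kappa^2(\chi_1\psi_\kappa,g)^2\right\}d\kappa.\tag{C1}$$

We first show that $\mathcal N^0$ contributes at most $C_\eta/\epsilon$ to the energy. The functions $\tilde u_n=Wu_n$ are orthonormal. With $\sigma=h_{\theta_2}'/h_{\theta_2}=O(1/x)$ they obey

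$$u_n'=\sigma u_n+k_n\tilde u_n,\qquad\tilde u_n'=-\sigma\tilde u_n-k_nu_n.\tag{C2}$$

For $\chi=\chi_1,\chi_2$ we must bound $\sum_{m,n}(k_m+k_n)\chi_{mn}^2$, where $\chi_{mn}=\int\chi(u_mu_n-\tilde u_m\tilde u_n)\,dx$. Subtracting $\chi(0)$ from $\chi$ does not change $\chi_{mn}$. Two integrations by parts using (C2) therefore give

$$(k_m+k_n)\chi_{mn}=\int\chi'(u_m\tilde u_n+\tilde u_mu_n)\,dx,\tag{C3}$$

$$(k_m+k_n)^2\chi_{mn}=\int\left[(\chi''-2\sigma\chi')\tilde u_m\tilde u_n-(\chi''+2\sigma\chi')u_mu_n\right]dx.\tag{C4}$$

By (C3) and Bessel's inequality, the terms with $k_m+k_n\le1/\epsilon$ sum to at most

$$\frac4\epsilon\sum_n\frac{\|\chi'\tilde u_n\|^2}{k_n^2}=\frac4\epsilon\|D^{-1}\chi'\|_2^2\le\frac C\epsilon\int x\,\chi'^2dx\le\frac{C_\eta}\epsilon.$$

For the other terms, $(k_m+k_n)^{-3}\le2\epsilon/(k_n^2+\epsilon^{-2})$. By (C4) and Bessel's inequality they sum to at most

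$$\frac{C_\eta}{\epsilon^3}\int_{\epsilon/2}^\epsilon\sum_n\frac{u_n^2+\tilde u_n^2}{k_n^2+\epsilon^{-2}}\,dx.$$

On $[\epsilon/2,\epsilon]$ we have the Sobolev inequality $v(x)^2\le C\epsilon(\|v'\mp\sigma v\|^2+\epsilon^{-2}\|v\|^2)$. Apply it to finite combinations of the $u_n$, or of the $\tilde u_n$, and use (C2). This bounds the sum in the integrand by $C\epsilon$, so these terms also give at most $C_\eta/\epsilon$.

It remains to sum the integral in (C1) over an orthonormal family. We drop its negative part and apply Bessel's inequality to the positive part.

If $\theta_2=\infty$, then $w>0$ and $D\psi_\kappa=-j/h$. By (A3) and (17) the contribution is at most

$$\frac{\rho((1-\eta)\epsilon)}{2\pi}\int_0^\infty w\min(1,Ce^{-\kappa\epsilon/6})\,d\kappa\le(1+C\eta)I(\epsilon)+\frac C\epsilon.$$

If $\theta_1=\infty$, then $w<0$, and the contribution is at most

$$\frac1{2\pi}\int_0^\infty|w|\,\kappa^2\|\chi_1\psi_\kappa\|^2d\kappa\le C\int_0^\infty e^{-\kappa\epsilon/6}d\kappa\le\frac C\epsilon.$$

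These are the upper bounds used in Section 3.4.
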